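\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\begin{center}
{\Large\bf Optimal bounds on the contribution of all higher\\[1mm]
resonances to the electromagnetic pion mass difference}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The DGMLY relation for the electromagnetic pion mass difference is
transformed into an exact sum rule in which the sum over vector and
axial-vector states converges exponentially in their mass. The remainder is
a sum, with positive weights, of values of the correlator at discrete
Euclidean momenta. This gives explicit bounds on the contribution of all
states above a threshold $s_0$, with no model of the spectrum and no use of
local quark-hadron duality. The best accuracy that any method can reach from
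the same input is then determined. The optimal lower bound that follows from
the spectrum below $s_0$ and Witten's inequality misses
$m_{\pi^+}^2-m_{\pi^0}^2$ asymptotically by
$63\alpha\,O_6\ln^2\! s_0/(64\pi^3f_\pi^2s_0)$, where $O_6$ is the
dimension-six coefficient of the Operator Product Expansion. Sharp one-sided
constants are also found when any finite number of power corrections is known.
\end{abstract}

\section{Introduction}

In the chiral limit the electromagnetic splitting of the pion masses is fixed
by the vector (V) and axial-vector (A) two-point functions through the
relation of Das, Guralnik, Mathur, Low and Young (DGMLY)~\cite{das}. This
relation involves the whole hadron spectrum, whereas $\tau$-decay data end
near $3$~GeV$^2$. The original evaluation kept the $\rho$ and $a_1$ mesons and
imposed the two Weinberg sum rules~\cite{wein}. Andrianov and
Afonin~\cite{aa} added the first radial excitations and a third sum rule from
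the Operator Product Expansion (OPE)~\cite{svz}. They obtained
$3.85\pm0.16$~MeV and estimated the effect of the next resonances at a few
percent. The rest of the infinite tower was not bounded.

The unknown part of the spectrum has been treated in several other ways.
Moussallam~\cite{mous} interpolated it in the Euclidean region by a rational
function. Infinite towers were summed in Regge models~\cite{gp,toy}, and
resonance saturation was related to the theory of Pad\'e
approximants~\cite{mp}. Analyses of $\tau$ data use parametrizations of the
duality violations~\cite{gpr}. Most recently, Bijnens, Hermansson-Truedsson
and Rodr\'{\i}guez-S\'anchez~\cite{bhr} derived a finite-energy form of the
relation, including terms linear in the quark masses. Its remainder is a
duality-violating integral over the unmeasured region, which has to be
neglected or modelled. The sign of the splitting follows without any model
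from Witten's inequality~\cite{wit,clt}. Lattice QCD computes the physical
splitting to about one percent~\cite{fjr} (see also~\cite{dem}), but not its
division among the V and A states. Two questions therefore remain. How large
can the contribution of all states above a given $s_0$ be? How accurately do
the states below $s_0$ determine the mass difference?

In this work we answer both questions in the chiral limit. The first answer
is the exact sum rule~(\ref{main}) with the bound~(\ref{tail}). The second is
the asymptotic law~(\ref{sharp}), which is optimal including its constant.
To our knowledge these results are new. The tools are borrowed from analysis.
Our contour integral is of the generalized Abel--Plana type~\cite{sah},
combined with a change of variable. Quadrature at the zeros of Bessel
functions is due to Frappier and Olivier~\cite{fo} (see also~\cite{gr,og}).
The extremal function of Section~3 is built by the interpolation method used
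for Beurling--Selberg minorants~\cite{hv,cl}. Extremal problems were applied
to duality violations in~\cite{cgp}, and spectral positivity is used for
numerical bounds from lattice data in~\cite{law,cb}.

Section~2 states the assumptions and derives the exact sum rule and the bound
on the heavy states. In Section~3 we optimize the sum rule and construct
spectra which show that it cannot be improved asymptotically. The results and
their limitations are discussed in Section~4.

\section{The pion mass difference and an exactly convergent sum rule}

We write $x=Q^2$ and measure masses in GeV. Let $\rho_V$ and $\rho_A$ be the
positive spectral measures on $s>0$, without the pion pole. At large $N_c$,
in the notation of~\cite{aa},
$d\rho_V=\sum_nf_{V,n}^2m_{V,n}^2\,\delta(s-m_{V,n}^2)\,ds$, and likewise
for A. Continuous spectra are allowed as well. The difference $P$ of the axial
and vector correlators obeys the subtracted dispersion relation
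\begin{equation}\label{disp}
P(x)-P(x')=\int d\nu(s)\left(\frac1{s+x}-\frac1{s+x'}\right),\qquad
\nu=f_\pi^2\delta_0+\rho_A-\rho_V .
\end{equation}
With $W(x)=xP(x)$, the DGMLY relation reads
\begin{equation}\label{dgmly}
\Delta m_\pi^2\equiv(m_{\pi^+}^2-m_{\pi^0}^2)|_{em}
=\frac{3\alpha}{4\pi f_\pi^2}\,\M[W],\qquad
\M[W]=\int_0^\infty W(x)\,dx .
\end{equation}

We fix a constant $\bar D$ and call a real correlator of the
form~(\ref{disp}) \emph{admissible} if it has two Euclidean properties.
First, its Adler functions are bounded, as asymptotic freedom requires:
\begin{equation}\label{adler}
\sup_{x\ge1}D_{V,A}(x)<\bar D,\qquad
D_{V,A}(x)=x\int\frac{d\rho_{V,A}(s)}{(s+x)^2}\,.
\end{equation}
In this normalization the QCD Adler functions tend to $N_c/24\pi^2$. Second,
for some $r>1$,
\begin{equation}\label{decay}
W(x)=O(x^{-r})\qquad\text{as }x\to+\infty\text{ along the real axis}.
\end{equation}
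This expresses the two Weinberg sum rules. In QCD the OPE gives
$W(x)\sim O_6(x)/x^2$, where $O_6$ varies as a power of $\ln x$.
By~(\ref{disp}) and dominated convergence, $W$ is continuous on $[0,\infty)$
with $W(0)=f_\pi^2$. Witten's inequality~\cite{wit} states that
\begin{equation}\label{witten}
W(x)\ge0\qquad(x\ge0).
\end{equation}
We use it only where indicated. Below, $C$ and $c$ are positive constants that
may change from line to line.

Let $j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_1$, and put
\begin{equation}
\omega_k=\frac{4}{J_0(j_k)^2}\,,\qquad G(z)=\frac{2K_1(z)}{I_1(z)}\,.
\end{equation}
The large-argument expansions of the Bessel functions give $j_k\sim\pi k$,
$\omega_k\sim2\pi j_k$ and
\begin{equation}\label{Gbound}
|G(z)|\le Ce^{-2\re z}\qquad(\re z\ge0),
\end{equation}
provided $z$ keeps a fixed distance from $0$ and $\pm ij_k$.

Take parameters $\lambda\ge0$ and $\mu,s_0>0$. Only $\lambda=0$ is needed for
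the sum rule of this section, but the general case is needed in Section~3.
Define
\begin{equation}
t(x)=\lambda\arsinh\sqrt{x/s_0}+\mu\sqrt{x/s_0}\,,\qquad
a=\frac{\lambda+\mu}{\sqrt{s_0}}\,,
\end{equation}
together with nodes $x_k$ and positive weights $w_k$,
\begin{equation}\label{nodes}
t(x_k)=j_k,\qquad w_k=\frac{\omega_k}{2j_k\,t'(x_k)}\,.
\end{equation}
With principal branches, let
\begin{equation}
g(x)=-x\,G(\theta(x)),\qquad
\theta(x)=\lambda\arcsin\sqrt{-x/s_0}+\mu\sqrt{-x/s_0}\,.
\end{equation}
In the plane cut along $(-\infty,-s_0]$ and $[0,\infty)$ we have
$\re\theta\ge\mu\re\sqrt{-x/s_0}>0$, so $g$ is analytic there. It tends to
$4/a^2$ at the origin. On the positive axis $\theta(x\pm i0)=\mp it(x)$, whence
\begin{equation}\label{jump}
g(x\pm i0)=\pm i\pi x-\pi x\,\frac{Y_1(t(x))}{J_1(t(x))}\,.
\end{equation}
The Wronskian gives $Y_1(j_k)=-2/(\pi j_kJ_0(j_k))$. The last term
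of~(\ref{jump}) therefore has residue $w_kx_k$ at $x_k$.

Let $\Phi$ be analytic in a neighbourhood of the half-plane $\re x\ge0$ and
polynomially bounded in that half-plane. Suppose that $x\Phi(x)=O(x^{-r})$,
$r>1$, on the positive axis. We apply Cauchy's theorem to $\Phi g$ in the upper
and lower quarter-discs $|x|<X_n$, $\re x>0$, indented at the nodes. The
radius is fixed by $t(X_n)=(j_n+j_{n+1})/2$.

To estimate the upper arc, put $x=q^2$ with $0\le\arg q\le\pi/4$. The function
$(1+q)^{2r}q^2\Phi(q^2)\exp(i\mu q/\sqrt{s_0})$ is bounded on both sides of
this sector and grows at most polynomially inside. By the
Phragm\'en--Lindel\"of theorem it is bounded, so
\begin{equation}\label{PL}
|x\Phi(x)|\le C|x|^{-r}\exp(\mu\im q/\sqrt{s_0}).
\end{equation}
In the sector $|d\theta/dq|\le a$, and on the arc
$\re\theta\ge\mu\im q/\sqrt{s_0}\ge c\,|q-\sqrt{X_n}|$. Thus on the arc either
$\theta$ is close to the midpoint between two poles of $G$, or $\re\theta$ is
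bounded away from zero. In both cases~(\ref{Gbound}) applies, and
with~(\ref{PL}) it gives $|\Phi g|\le CX_n^{-r}$. The arc contributes
$O(X_n^{1-r})\to0$, and the lower arc is treated in the same way.
Using~(\ref{jump}) we obtain
\begin{equation}\label{AP}
\int_0^\infty x\Phi(x)\,dx=\sum_{k\ge1}w_kx_k\Phi(x_k)
+\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Phi(x)g(x)\,dx .
\end{equation}

Now set $\lambda=0$ and $\Phi(x)=P(x+\epsilon)$ with $\epsilon>0$.
By~(\ref{disp}), $|\Phi(x)|\le C_\epsilon(1+|x|)$ for $\re x\ge0$. We
insert~(\ref{disp}) with $x'=1$ in the last integral of~(\ref{AP}). The two
integrations can be exchanged, because the kernel is
$O\big((1+|x|)(1+s)^{-2}\big)$. For $\lambda=0$ the function $g$ has no left
cut and decays exponentially in $\sqrt{|x|}$ in the left half-plane, so the
contour can be closed there. Terms independent of $x$ give zero, and the pole
gives $g(-s-\epsilon)$. Since $|xP(x+\epsilon)|\le C(1+x)^{-r}$ on the
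positive axis, uniformly in $\epsilon$, dominated convergence allows
$\epsilon\to0$ in every term. Hence, \emph{for every admissible correlator and
every $a>0$,}
\begin{equation}\label{main}
\boxed{\;\M[W]=\frac{4f_\pi^2}{a^2}
+\int s\,G(a\sqrt s)\,(d\rho_A-d\rho_V)
+\frac1{a^2}\sum_{k\ge1}\omega_k\,W\!\left(\frac{j_k^2}{a^2}\right).\;}
\end{equation}
At large $N_c$ the integral is
$\sum_n\{f_{A,n}^2m_{A,n}^4G(am_{A,n})-f_{V,n}^2m_{V,n}^4G(am_{V,n})\}$.
The logarithms $\ln m_n^2$ in the resonance sum of~\cite{aa} are replaced by
$G(am_n)\sim2\pi e^{-2am_n}$, and each tower converges separately.

The usual formula is recovered for a finite spectrum as $a\to0$. Indeed,
\begin{equation}\label{exp}
sG(a\sqrt s)=\frac4{a^2}
+s\left(\ln\frac{a^2s}4+2\gamma_E-\frac32\right)-\frac7{48}a^2s^2+O(a^4).
\end{equation}
The Weinberg sum rules reduce the first two terms to $\int s\ln s\,d\nu$. The
third sum rule is $\int s^2d\nu=O_6$. It cancels the $a^2$ term against the
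Euclidean sum, because $\sum_k\omega_kj_k^{-4}=7/48$, as shown
in~(\ref{cp}) below.

All weights in~(\ref{main}) are positive. Witten's inequality therefore gives
a bound in terms of $f_\pi$ and the vector channel alone:
\begin{equation}\label{lower}
\Delta m_\pi^2\ \ge\ \frac{3\alpha}{\pi a^2}
-\frac{3\alpha}{4\pi f_\pi^2}\int s\,G(a\sqrt s)\,d\rho_V
\qquad\text{for all }a>0 .
\end{equation}
Any known axial state may be added to the right-hand side, and raises it.

We next bound the heavy states. The function $y(z)=\sqrt z\,I_1(z)$ satisfies
$y''=(1+3/(4z^2))\,y$. Hence $y'^2-y^2$ increases from zero, and $y'>y$. The
Wronskian gives $G'=-2/y^2$, so
$G(z)=2\int_z^\infty y^{-2}<y(z)^{-2}$, that is, $G'/G<-2$. Let
$z_0=a\sqrt{s_0}\ge2$. For $z\ge z_0$ the logarithmic derivative of
$z^2(z^2+z_0^2)^2$ is at most $4/z_0\le2$. Consequently
$(s+s_0)^2sG(a\sqrt s)$ decreases for $s\ge s_0$. By the positivity of
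$\rho_V$ and $\rho_A$,
\begin{equation}\label{tail}
-4s_0^2G(z_0)D_V(s_0)\ \le\ \int_{s\ge s_0}\!sG(a\sqrt s)\,(d\rho_A-d\rho_V)
\ \le\ 4s_0^2G(z_0)D_A(s_0).
\end{equation}
One Euclidean number per channel thus controls all states above $s_0$,
whatever their masses and widths.

As an illustration take $s_0=3$~GeV$^2$, $f_\pi=93$~MeV as in~\cite{aa}, and
$D_{V,A}(s_0)\le0.015$, which is $18\%$ above the parton value. For $z_0=5$
one has $G(5)\approx3.32\cdot10^{-4}$, and~(\ref{tail}) is at most
$1.8\cdot10^{-4}$~GeV$^4$ in modulus. After division of~(\ref{dgmly}) by
$m_{\pi^+}+m_{\pi^0}$, the heavy-state term in~(\ref{main}) is less than
$0.14$~MeV. The correlator is then needed at
$Q^2\approx1.8,\ 5.9,\ 12.4,\dots$~GeV$^2$. For $z_0=6$ the bound is below
$0.02$~MeV and the first node is at $1.2$~GeV$^2$. The Euclidean sum is not
small at these values, and its uncertainty must be added. Increasing $a$
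suppresses the unknown states but moves the nodes towards the infrared. We now
find the best balance between these effects.

\section{Optimal accuracy of the mass difference with unknown higher
V,A resonances}

Fix an admissible correlator $W$, regarded as the true one. Let
$\mathcal C(s_0)$ be the set of admissible $\widetilde W$ with the same
$f_\pi$ and the same $\rho_{V,A}$ on $s<s_0$. Euclidean information takes the
form of a known lower bound $L=W-u$, or a known upper bound $W+u$. We assume
that $u$ is continuous and strictly positive on $[0,\infty)$, and that
\begin{equation}\label{u}
u(x)\sim U\,x^{-p}(\ln x)^\gamma\qquad(x\to\infty),
\end{equation}
with $U>0$, real $\gamma$ and an integer $p\ge2$. Witten's inequality is the
case $L=0$, $u=W$, $p=2$. An OPE with a remainder of dimension $2p+2$
corresponds to general $p$. Put
\begin{equation}\label{delta}
\delta(s_0)=c_p\left(\frac{(p+1)\ln s_0}{\pi}\right)^{2p-2}s_0\,u(s_0),
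\qquad c_p=\sum_{k\ge1}\frac{\omega_k}{j_k^{2p}}\,.
\end{equation}
We shall prove the following statements.

\begin{enumerate}
\item[(i)] As $s_0\to\infty$,
\begin{equation}\label{sharp}
\boxed{\;\M[W]-\inf\big\{\M[\widetilde W]:\ \widetilde W\in\mathcal C(s_0),\
\widetilde W\ge W-u\big\}=(1+o(1))\,\delta(s_0).\;}
\end{equation}
Likewise, the supremum of $\M[\widetilde W]$ under the condition
$\widetilde W\le W+u$ exceeds $\M[W]$ by $(1+o(1))\delta(s_0)$.
\item[(ii)] If both conditions are imposed, the largest deviation in each
direction lies, for large $s_0$, between $c\,\delta(s_0)$ and
$(1+o(1))\delta(s_0)$. Here $c>0$ depends only on $p$.
\item[(iii)] For every $s_0$, the functional $\M$ is unbounded above on the
set of $\widetilde W\in\mathcal C(s_0)$ with $\widetilde W\ge W$.
\item[(iv)] Suppose that $\rho_V([s,s+h))\ge h'$ for some $h,h'>0$ and all
large $s$. Fix any $\eta>0$ and any integer $N$. Then (i)--(iii) remain true
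when $\mathcal C(s_0)$ is restricted to correlators with
\begin{equation}\label{narrow}
\tilde\rho_A=\rho_A,\qquad d\tilde\rho_V=(1+v)\,d\rho_V,\quad|v|\le\eta,\qquad
\widetilde W-W=O(x^{-N}).
\end{equation}
\end{enumerate}
The hypothesis in (iv) holds for a linear Regge tower with asymptotically
constant residues, and for a continuum whose density is bounded below.
Under~(\ref{narrow}) every meson mass is unchanged, as is any prescribed
finite number of Weinberg-type sum rules. Only the decay constants of heavy
vector mesons vary, by an arbitrarily small relative amount.

The constants $c_p$ are rational. Write
\begin{equation}
\Lambda(t)=\frac{2J_1(t)}t=\prod_k\Big(1-\frac{t^2}{j_k^2}\Big),\qquad
\frac1{\Lambda(t)^2}=\sum_{m\ge0}b_mt^{2m}
=1+\frac{t^2}4+\frac{7t^4}{192}+\frac{19t^6}{4608}+\dots
\end{equation}
The product shows that all $b_m>0$. The function $t^{1-2p}/J_1(t)^2$ has
residue $4b_p$ at the origin. Since $J_1''(j_k)=-J_1'(j_k)/j_k$, its residue at
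each of $\pm j_k$ is $(2-2p)j_k^{-2p}/J_0(j_k)^2$. It is $O(|t|^{2-2p})$ on
circles passing midway between the zeros, so the residues sum to zero. Hence
\begin{equation}\label{cp}
c_p=\frac{4b_p}{p-1}\,,\qquad c_2=\frac7{48}\,,\qquad c_3=\frac{19}{2304}\,.
\end{equation}

\medskip
\noindent\emph{A sum rule that reaches the accuracy $\delta$.}
Choose $\beta>(p+1)/\pi$, and then $\varphi\in(\pi/4,\pi/2)$ with
$2\beta\varphi>p+1$. We use~(\ref{AP}) with $\mu=1$ and
$\lambda=\beta\ln s_0$. All constants below are independent of $s_0$. Define
the real quantities
\begin{equation}\label{kappa}
g_0=\frac1{2\pi i}\int_{-i\infty}^{i\infty}g(x)\,dx,\qquad
\kappa(s)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
\frac{(x_1-x)\,g(x)}{(s+x)(s+x_1)}\,dx\quad(s>0).
\end{equation}
The exponential decay of $g$ allows us to move the contour to the hyperbola
$\Gamma$ given by $x=s_0\sinh^2(\xi+i\varphi)$, $\xi\in\mathbb R$. It crosses
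the real axis at $-s_0\sin^2\varphi$. On it
$\re\theta=\lambda\varphi+\sin\varphi\cosh\xi$, so by~(\ref{Gbound})
\begin{equation}\label{Gam}
\int_\Gamma(1+|x|/s_0)\,|g(x)|\,|dx|\le Cs_0^2e^{-2\lambda\varphi}.
\end{equation}
For $s<s_0\sin^2\varphi$ the deformation picks up the residue $g(-s)$, which
shows that $\kappa$ extends continuously to $s=0$. For $s\ge s_0$ no pole is
crossed, and $|s+x|\ge cs$ on $\Gamma$. As $x_1\le s_0$ for large $s_0$,
\begin{equation}\label{kb}
|g_0|\le Cs_0^2e^{-2\lambda\varphi},\qquad
|\kappa(s)|\le\frac{Cs_0^3e^{-2\lambda\varphi}}{(s+s_0)^2}\quad(s\ge s_0).
\end{equation}

For any admissible $\widetilde W=x\widetilde P$, take
$\Phi(x)=\widetilde P(x+\epsilon)$ in~(\ref{AP}) and insert~(\ref{disp}) with
$x'=x_1+\epsilon$. Letting $\epsilon\to0$ as before gives a second exact sum
rule,
\begin{equation}\label{second}
\M[\widetilde W]=\int\kappa\,d\tilde\nu+\sum_{k\ge1}w_k'\,\widetilde W(x_k),
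\qquad w_1'=w_1+\frac{g_0}{x_1},\quad w_k'=w_k\ \ (k\ge2).
\end{equation}
Both $x_1$ and $w_1$ are of order $s_0/\lambda^2$. By~(\ref{kb}),
$w_1'/w_1\to1$, so all weights are positive for large $s_0$.
By~(\ref{adler}) and~(\ref{kb}), the region $s\ge s_0$ contributes in modulus
at most
\begin{equation}
T=2\bar D\,\sup_{s\ge s_0}\frac{(s+s_0)^2|\kappa(s)|}{s_0}
\le Cs_0^{2-2\beta\varphi}=o(\delta).
\end{equation}
Thus every $\widetilde W\in\mathcal C(s_0)$ with $\widetilde W\ge L$ satisfies
\begin{equation}\label{B}
\M[\widetilde W]\ \ge\ B\equiv\int_{[0,s_0)}\kappa\,d\nu
+\sum_{k\ge1}w_k'L(x_k)-T .
\end{equation}
The bound $B$ contains only known quantities. Applying~(\ref{second}) to $W$
itself gives $\M[W]-B\le\sum_kw_k'u(x_k)+2T$.

To evaluate this sum, put $y_k=a\sqrt{x_k}$. Since $t(x)\le a\sqrt x$, we have
$y_k\ge j_k$. From~(\ref{nodes}),
\begin{equation}
a^2w_k=\omega_k\frac{y_k^2}{j_k^2}\,\frac{t(x_k)}{2x_kt'(x_k)}\,,\qquad
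1\le\frac{t(x)}{2xt'(x)}\le1+\arsinh\sqrt{x/s_0}\,,
\end{equation}
where the inequalities follow from $1\le\xi\coth\xi\le1+\xi$. For fixed $k$
and $s_0\to\infty$ we have $x_k/s_0\to0$, $y_k\to j_k$ and $a^{-2}\to\infty$.
Therefore $a^2w_k\,u(x_k)/u(a^{-2})\to\omega_kj_k^{-2p}$. Uniformly in $k$,
(\ref{u}) gives $u(x_k)/u(a^{-2})\le Cy_k^{1/2-2p}$, and also
$1+\arsinh\sqrt{x_k/s_0}\le Cy_k^{1/2}$. The $k$-th term is thus at most
$C\omega_kj_k^{-2}y_k^{3-2p}\le C\omega_kj_k^{1-2p}=O(k^{-2})$. By dominated
convergence,
\begin{equation}
\sum_kw_k'u(x_k)\sim c_p\,a^{-2}u(a^{-2})\sim c_p\,\lambda^{2p-2}s_0u(s_0).
\end{equation}
Letting $\beta$ decrease to $(p+1)/\pi$ shows that the left-hand side
of~(\ref{sharp}) is at most $(1+o(1))\delta$. The case $\widetilde W\le W+u$
is identical with the signs reversed. This proves the upper estimates in (i)
and (ii), and therefore also those in (iv).

\medskip
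\noindent\emph{Spectra that exhaust this accuracy.}
Consider
\begin{equation}\label{F}
F(t)=t^{-2p}\Big(1-\Lambda(t)^2\sum_{m=0}^pb_mt^{2m}\Big).
\end{equation}
By the definition of $b_m$ it is even and entire, with $F(0)=0$ and
$|F(t)|\le Ce^{2|\im t|}$. On the real axis $F(t)=O(|t|^{-3})$ and
$F(t)\le t^{-2p}$, with equality at $t=j_k$. The Frappier--Olivier
formula~\cite{fo,gr} for $J_1$, applied to $F(t)/t^2$, states that
$\int_0^\infty2tF(t)\,dt=\sum_k\omega_kF(j_k)$ for every even entire $F$ of
exponential type at most $2$ with $F(0)=0$ and $F(t)=O(|t|^{-3})$ on the real
axis. Hence
\begin{equation}\label{Fint}
\int_0^\infty2tF(t)\,dt=c_p .
\end{equation}

Now take $0<\beta<(p+1)/\pi$, $\lambda=\beta\ln s_0$, $0<\varepsilon<1$ and an
integer $n\ge p+2$. For (iv) take also $n\ge N+1$. With
$\xi=\arsinh\sqrt{x/s_0}$ define
\begin{equation}\label{H}
H(x)=(1-\varepsilon)\,u(s_0)\lambda^{2p}\chi(x)F(\lambda\xi),\qquad
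\chi(x)=\Big(\frac2{1+\sqrt{1+x/s_0}}\Big)^{2n}=\cosh^{-4n}\frac\xi2\,.
\end{equation}
Since $F$ is even, $H$ is analytic outside the cut $(-\infty,-s_0]$, and it is
continuous up to both edges. In the cut plane $|\im\xi|\le\pi/2$ and
$|\chi|\le4^n\min\{1,(s_0/|x|)^n\}$. Also $H(0)=0$. Cauchy's formula gives
\begin{equation}\label{d}
H(x)=x\int_{s_0}^\infty\frac{\sigma(s)\,ds}{s+x}\,,\qquad
|\sigma(s)|\le\eta_0\Big(\frac{s_0}s\Big)^{n+1},\qquad
\eta_0=Cu(s_0)\lambda^{2p}s_0^{\pi\beta-1},
\end{equation}
with real $\sigma$. Because $\pi\beta<p+1$, we have $\eta_0\to0$.

Add the positive part of $\sigma$ to $\rho_V$ and the modulus of its negative
part to $\rho_A$. The Adler functions increase by at most $\eta_0$. For large
$s_0$, therefore, $\widetilde W=W-H$ belongs to $\mathcal C(s_0)$.

We next check the Euclidean condition. From
$\sinh\xi/\xi\le\cosh^2(\xi/2)$ and $\cosh^{-4}(\xi/2)\le\min\{1,4s_0/x\}$ it
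follows that
\begin{equation}
H(x)\le(1-\varepsilon)\,u(s_0)\,(s_0/x)^p\min\{1,4s_0/x\}\qquad(x>0).
\end{equation}
Put $X=s_0\exp(-\sqrt{\ln s_0})$. For large $s_0$ the right-hand side is at
most $(1-\varepsilon/2)u(x)$ for all $x\ge X$. Indeed, $\ln x/\ln s_0\to1$
uniformly on $[X,4s_0]$, and beyond $4s_0$ the function $x(\ln x)^\gamma$
increases. For $x\le X$ we have $|H(x)|\le Cu(s_0)\lambda^{2p}$, while
$u(x)\ge c\,u(s_0)\exp(p\sqrt{\ln s_0})$. Thus
\begin{equation}\label{Hu}
H(x)\le(1-\varepsilon/2)\,u(x)\qquad\text{for all }x\ge0 .
\end{equation}
Finally, $dx=s_0\sinh2\xi\,d\xi$. The factor $\chi\sinh(2\xi)/(2\xi)$ is
bounded and tends to $1$ as $\xi\to0$. Substituting $t=\lambda\xi$ and
using~(\ref{Fint}) and dominated convergence, we find
\begin{equation}\label{Hint}
\M[W]-\M[\widetilde W]=\int_0^\infty H\,dx
\sim(1-\varepsilon)\,c_p\,\lambda^{2p-2}s_0u(s_0).
\end{equation}
Letting $\varepsilon\to0$ and $\beta\to(p+1)/\pi$ completes the proof
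of~(\ref{sharp}). The correlator $W+H$ gives the second half of (i).

For (ii), replace~(\ref{F}) by $F(t)=t^{-2p}\sin^{2p+2}\big(t/(p+1)\big)$. This
function has the growth and decay properties used above, vanishes at the
origin, and obeys $0\le F\le t^{-2p}$. Then~(\ref{Hu}) holds for $|H|$,
and~(\ref{Hint}) holds with $c_p$ replaced by $\int_0^\infty2tF\,dt>0$.

For (iii), let $\chi_S$ be the function $\chi$ with $s_0$ replaced by
$S\ge s_0$, and take $H=-\eta_1x\chi_S(x)$ with a small fixed $\eta_1>0$. Its
density is supported on $s\ge S$ and obeys $|\sigma|\le4^n\eta_1(S/s)^n$.
Hence $\widetilde W=W-H$ lies in $\mathcal C(s_0)$, and $\widetilde W\ge W$.
By scaling, $\M[\widetilde W]-\M[W]=c\,\eta_1S^2$, which is unbounded as
$S\to\infty$.

\medskip
\noindent\emph{Realization by the existing resonances.}
It remains to prove (iv). Let $\sigma$ be any of the densities above. It is
integrable and supported on $s\ge S$ with $S$ large, where $S=s_0$ in cases
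(i) and (ii). Divide $[S,\infty)$ into blocks $[s',s'+2nh)$. In each block take
the intervals $E_l=[s'+2lh,\,s'+(2l+1)h)$, $l=0,\dots,n-1$. Put
$v=z_l/\rho_V(E_l)$ on $E_l$ and $v=0$ elsewhere. We fix the $n$ numbers $z_l$
by
\begin{equation}\label{mom}
\int_{\rm block}(s-s')^m\,(v\,d\rho_V-\sigma\,ds)=0,\qquad m=0,\dots,n-1 .
\end{equation}
The matrix of this system has entries bounded in terms of $n$ and $h$. Its
determinant is an average of Vandermonde determinants of ordered points at
least $h$ apart, so it is at least $h^{n(n-1)/2}$. Hence
$\sum_l|z_l|\le C\int_{\rm block}|\sigma|\,ds$. It follows that $v\,d\rho_V$
has finite total variation and, since $\rho_V(E_l)\ge h'$, that
$|v|\le C\sup|\sigma|$.

Expand $1/(s+x)$ about $s'$ by Taylor's formula, use~(\ref{mom}) and sum over
the blocks. The result is
\begin{equation}
x\int\frac{v\,d\rho_V}{s+x}=H(x)+R(x),\qquad
|R(x)|\le\frac{Cx\,\sup|\sigma|}{(S+x)^n}\quad(x\ge0).
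\end{equation}
When $\sup|\sigma|$ is small, $\widetilde W=W-H-R$ is therefore admissible and
satisfies~(\ref{narrow}). In cases (i) and (ii), $R/u\to0$ uniformly and
$\int|R|\,dx=O(s_0^{2-n})=o(\delta)$. The margin in~(\ref{Hu}) absorbs $R$,
and~(\ref{Hint}) is unchanged. In case (iii),
$\chi_S(x)\ge S^n/(S+x)^n$ gives $|R|\le CS^{-n}|H|$. This completes the proof
of (i)--(iv).

\medskip
The most direct application is to Witten's inequality. Suppose the true
correlator is strictly positive and $W(x)\sim O_6(x)/x^2$, with $O_6$ a
positive multiple of a power of $\ln x$. Let $(\Delta m_\pi^2)_{\min}$ be the
infimum of the mass difference over all admissible correlators that
obey~(\ref{witten}) and have the given $f_\pi$ and the given spectrum below
$s_0$. Setting $u=W$ and $p=2$ in~(\ref{sharp}), we obtain
\begin{equation}\label{final}
\Delta m_\pi^2-(\Delta m_\pi^2)_{\min}
=(1+o(1))\,\frac{63\,\alpha}{64\pi^3f_\pi^2}\,
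\frac{O_6(s_0)\ln^2s_0}{s_0}\,.
\end{equation}
The bounds that approach this limit are~(\ref{B}) with $L=0$. Evaluating them
requires no value of any condensate.

\section{Summary}

We have given two ways of including the entire V and A spectrum in the
electromagnetic pion mass difference. Both rest on the dispersion relation,
spectral positivity and the Euclidean conditions~(\ref{adler})
and~(\ref{decay}). They apply in the chiral limit, at finite as well as
infinite $N_c$.

The first is the identity~(\ref{main}). It contains the finite-resonance
formula of~\cite{das,aa} as a limit and converges for infinite towers. It also
supplies the bound~(\ref{tail}) on all unmeasured states at finite $s_0$.

The second is the optimized sum rule~(\ref{second}). With an OPE remainder of
dimension $2p+2$ its error is of order $(\ln^2s_0/s_0)^{p-1}$, apart from the
logarithm in~(\ref{u}). No method using the same input has a smaller order of
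error. For one-sided Euclidean information the constant in~(\ref{delta}) is
optimal as well. This remains so even if all meson masses are known exactly.

Statements (iii) and (iv) also clarify the few-percent estimate of~\cite{aa}.
The masses, finitely many sum rules and approximate values of the decay
constants do not by themselves make the effect of the higher resonances small.
Some further quantitative information is needed, and an upper bound on the
correlator at the Euclidean nodes is sufficient.

We do not give a new central value. That would require spectral data
extrapolated to the chiral limit, together with OPE or lattice values at the
nodes. Equations~(\ref{sharp}) and~(\ref{final}) are asymptotic, so at the
$\tau$ mass one should use~(\ref{main}) and~(\ref{tail}). For two-sided
Euclidean information we have determined the order of the optimal error, but
not its constant.

Finally we compare with the finite-energy integral
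$A(s_0)=\int_{s<s_0}s\ln(s/s_0)\,d\nu$ used in~\cite{bhr}. For narrow
resonances it is piecewise linear in $\ln s_0$, and $dA/ds_0$ jumps by
$\pm f_n^2m_n^2$ at each state. For interleaved, equally spaced V and A towers
with constant residues, of the kind considered in~\cite{toy}, these jumps have
fixed size and fixed separations. Then $A(s_0)$ has no limit as
$s_0\to\infty$. The bounds derived here converge at the rate~(\ref{delta})
without any assumption that duality violations die out.

\begin{thebibliography}{99}

\bibitem{das} T. Das, G.S. Guralnik, V.S. Mathur, F.E. Low, J.E. Young,
Phys. Rev. Lett. {\bf 18} (1967) 759.
\bibitem{wein} S. Weinberg, Phys. Rev. Lett. {\bf 18} (1967) 507.
\bibitem{aa} V.A. Andrianov, S.S. Afonin, \emph{Contribution of higher meson
resonances to the electromagnetic $\pi$-meson mass difference}, arXiv preprint
(September 2001).
\bibitem{svz} M.A. Shifman, A.I. Vainshtein, V.I. Zakharov, Nucl. Phys.
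{\bf B147} (1979) 385, 448.
\bibitem{mous} B. Moussallam, hep-ph/9804271.
\bibitem{gp} M. Golterman, S. Peris, JHEP {\bf 01} (2001) 028;
hep-ph/0101098.
\bibitem{toy} M. Golterman, S. Peris, B. Phily, E. de Rafael, hep-ph/0112042.
\bibitem{mp} P. Masjuan, S. Peris, arXiv:0704.1247; arXiv:0801.3558.
\bibitem{gpr} M. Gonz\'alez-Alonso, A. Pich, A. Rodr\'{\i}guez-S\'anchez,
arXiv:1602.06112.
\bibitem{bhr} J. Bijnens, N. Hermansson-Truedsson,
A. Rodr\'{\i}guez-S\'anchez, \emph{The Pion Sum Rule beyond the Chiral Limit},
arXiv:2602.05672.
\bibitem{wit} E. Witten, Phys. Rev. Lett. {\bf 51} (1983) 2351.
\bibitem{clt} J. Comellas, J.I. Latorre, J. Tar\'on, hep-ph/9507258.
\bibitem{fjr} X. Feng, L. Jin, M.J. Riberdy, arXiv:2108.05311.
\bibitem{dem} A. De Santis, D. Erb, H.B. Meyer, arXiv:2605.29902.
\bibitem{sah} A.A. Saharian, \emph{The generalized Abel--Plana formula with
applications to Bessel functions and Casimir effect}, arXiv:0708.1187.
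\bibitem{fo} C. Frappier, P. Olivier, Math. Comp. {\bf 60} (1993) 303.
\bibitem{gr} G.R. Grozev, Q.I. Rahman, Math. Comp. {\bf 64} (1995) 715.
\bibitem{og} H. Ogata, Publ. RIMS Kyoto Univ. {\bf 41} (2005) 949.
\bibitem{hv} J.J. Holt, J.D. Vaaler, Duke Math. J. {\bf 83} (1996) 203.
\bibitem{cl} E. Carneiro, F. Littmann, Adv. Math. {\bf 260} (2014) 281.
\bibitem{cgp} I. Caprini, M. Golterman, S. Peris, Phys. Rev. {\bf D90} (2014)
033008.
\bibitem{law} S. Lawrence, \emph{Model-free spectral reconstruction via
Lagrange duality}, arXiv:2408.11766.
\bibitem{cb} R. Abbott, S. Fields, W.I. Jay, P. Oare, M. Saccardi,
arXiv:2605.20509; S. Mutzel, A. Tilloy, arXiv:2606.09791.

\end{thebibliography}
\end{document}
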